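\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=.25em}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\RHom}{RHom}
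\DeclareMathOperator{\Spec}{Spec}
\newcommand{\rC}{\mathrm C}
\newcommand{\rR}{\mathrm R}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fri}{\mathfrak i}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}

\begin{document}

\title{Finite quivers for deformations of coherent sheaves on algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmeier and Wang described the deformations of the category of (quasi)coherent sheaves on a separated scheme of finite type by a finite quiver with a finite reduction system. We obtain such a description, with a quadratic reduction system, for all schemes, algebraic spaces and algebraic stacks with finite inertia which are of finite presentation over a field. No separatedness is needed.

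Over an algebraically closed field of characteristic $0$ we also find the exact range of the theorem: it holds for all stacks separated and of finite type over a given stack $\cX$ if and only if the inertia of $\cX$ is proper.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In noncommutative algebraic geometry a space is represented by its Abelian category of quasi-coherent sheaves, and deforming this category is a basic source of new examples. W.~Lowen and M.~Van den Bergh \cite{LV1,LV2} attached to an Abelian category a Hochschild complex which governs its flat deformations. This complex is built from all injective objects and is too large for computations. For a quasi-compact separated scheme $X$ they replaced it by the Hochschild complex of the diagram algebra $\cO_X|_{\mathfrak U}!$ of Gerstenhaber and Schack \cite{GS}, where $\mathfrak U$ is a finite affine open cover closed under intersections. H.~Dinh Van, L.~Liu and W.~Lowen \cite{DLL} observed that it is enough for the diagonal of $X$ to be affine.

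S.~Barmeier and Z.~Wang turned this into a finite combinatorial problem. In \cite{BW1} they constructed an explicit L$_\infty$ algebra $\fp(Q,R)$ for any algebra presented by a finite quiver $Q$ and a reduction system $R$. Its Maurer--Cartan elements are deformations of the relations. In \cite[Thm.~1.2]{BW2} they found a finite $Q$ and a finite $R$ for $\cO_X|_{\mathfrak U}!$, and concluded that $\fp(Q,R)$ controls the deformations of $\Mod(\cO_X)$, $\Qcoh(X)$ and $\coh(X)$ when $X$ is a separated scheme of finite type. (Their statement says ``Noetherian'', but the construction uses finite type, which is needed; see Remark \ref{rem:noetherian}.)

These results depend on the cover $\mathfrak U$. The plane with a doubled origin has no such cover, and an algebraic space or stack which is not a scheme has no affine open cover at all. For Deligne--Mumford stacks there are Hochschild--Kostant--Rosenberg theorems \cite{ACH,FPSS}, and different definitions of Hochschild cohomology are compared in \cite[App.~A]{NS}. These identify tangent and obstruction spaces, but do not present the deformations by generators and relations. Our first theorem does so, and it removes the separatedness hypothesis.

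\begin{theorem}[Theorem \ref{thm:main}]
\label{thm:intro1}
Let $\cX$ be an algebraic stack of finite presentation over a field $\Bbbk$ with finite inertia, for example any scheme of finite type. There is an algebra $A=\Bbbk Q/I$, given by a finite quiver $Q$ and a finite quadratic reduction system $R$, such that $\Qcoh(\cX)$ embeds into $\Mod(A)$ and has the same Hochschild complex and the same deformations as $A$.

In characteristic $0$ the L$_\infty$ algebra $\fp(Q,R)$ controls the deformations of $\Qcoh(\cX)$ and $\coh(\cX)$, and also those of $\Mod(\cO_\cX)$ if $\cX$ is a scheme.
\end{theorem}

Here \emph{quadratic} means that each rule rewrites a path of length $2$, so the Maurer--Cartan equation only has to be checked on triples of arrows. The algebra $A$ is the incidence algebra of an \emph{étale poset}, which is an affine étale cover with a partial order on its fibres. For a separated scheme one can take $A$ to be the diagram algebra, so the theorem of Barmeier and Wang is a special case.

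One would like to have the same statement for every algebraic stack of finite presentation. This is false, even for a smooth Deligne--Mumford surface with affine diagonal (Example \ref{ex:counter}). Our second theorem locates the boundary.

\begin{theorem}[Theorem \ref{thm:sharp}]
\label{thm:intro2}
Let $\cX$ be an algebraic stack of finite presentation over an algebraically closed field of characteristic $0$. The following are equivalent.
\begin{enumerate}
\item The inertia stack of $\cX$ is proper over $\cX$.
\item For every separated morphism $\cY\to\cX$ of finite type, the deformations of $\Qcoh(\cY)$ are controlled by $\fp(Q,R)$ for a finite quiver $Q$ and a finite reduction system $R$.
\end{enumerate}
\end{theorem}

In particular, a finite description exists for every separated algebraic stack of finite type over such a field. When (i) fails, we construct a $\cY$ for which the space of first-order deformations has uncountable dimension, which rules out every finitely presented algebra.

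\subsection{Structure of the article}

The algebraic tools are in \S\ref{sec:algebra}, including a general existence result for finite quadratic reduction systems. Étale posets are constructed in \S\ref{sec:main}, where Theorem \ref{thm:intro1} is proved. An algebraic space which is not a scheme is worked out in \S\ref{sec:example}. Theorem \ref{thm:intro2} is proved in \S\ref{sec:sharp}.

\section{Deformations of algebras and of Abelian categories}
\label{sec:algebra}

All categories and functors are linear over a field $\Bbbk$. Modules over algebras are right modules, and paths are composed from left to right. Deformations are flat deformations over Artinian local $\Bbbk$-algebras with residue field $\Bbbk$. As in \cite{LV1}, we enlarge the universe whenever a category has to be regarded as small.

\subsection{Hochschild complexes}
\label{subsec:hochschild}

Write $\rC(\fa,M)$ for the Hochschild complex of a linear category $\fa$ with values in a complex of bimodules $M$. The complex $\rC(\fa)=\rC(\fa,\fa)$ is a B$_\infty$ algebra, so $\rC(\fa)[1]$ is a DG Lie algebra.

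Let $\cA$ be a Grothendieck category and $\fri$ its category of injectives. We use the following results of Lowen and Van den Bergh (\cite[\S3, \S6]{LV1}, \cite[\S8]{LV2}). The Hochschild complex of the Abelian category $\cA$ is $\rC(\fri)$. Equivalence classes of deformations of $\cA$ correspond to isomorphism classes of deformations of the linear category $\fri$, so first-order deformations are classified by $\HH^2(\cA):=\mathrm H^2\rC(\fri)$. If $\cA$ is locally Noetherian, its subcategory of Noetherian objects has the same Hochschild complex and the same deformations as $\cA$. This applies to $\coh(\cX)\subset\Qcoh(\cX)$ for a Noetherian algebraic stack. In characteristic $0$ we say that an L$_\infty$ algebra \emph{controls} the deformations of $\cA$ if it is quasi-isomorphic to $\rC(\fri)[1]$.

For covariant functors $G,H$ from $\fri$ to vector spaces, the complex
\[
\rR_\fri(G,H)=\rC(\fri,\Hom_\Bbbk(G,H))
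\]
is functorial in $G$ and $H$ and computes $\Ext^\bullet(G,H)$ in the functor category. We need two formal properties. If $\lambda\colon\fri\to\fj$ has a right adjoint $\rho$, then restriction along $\rho$ followed by the counit is a natural quasi-isomorphism
\begin{equation}
\label{eq:adjunction}
\rR_\fri(G,H\lambda)\longrightarrow\rR_\fj(G\rho,H),
\end{equation}
because precomposition with $\rho$ and with $\lambda$ are adjoint exact functors. If $M\in\cA$ and $H$ is a left exact functor on $\cA$, then
\begin{equation}
\label{eq:yoneda}
\rR_\fri(\Hom(M,-),H)\simeq(\mathbf RH)(M),
\end{equation}
because an injective resolution $J^\bullet$ of $M$ gives a projective resolution $\Hom(J^\bullet,-)$ of $\Hom(M,-)|_\fri$.

Hochschild complexes will be compared by B.~Keller's triangular matrix argument \cite{Keller}, which is also the tool used in \cite{LV1}.

\begin{lemma}[Keller]
\label{lem:keller}
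Let $\fa$ be a linear category and $F\colon\fri\to\Mod(\fa)$ a functor. Assume that the following natural maps are quasi-isomorphisms:
\begin{enumerate}
\item $\Hom(J,J')\to\RHom_\fa(FJ,FJ')$ for all $J,J'\in\fri$;
\item $\rC(\fa)\to\rC(\fa,\rR_\fri(F,F))$.
\end{enumerate}
Then there are a linear category $\fg$ and quasi-isomorphisms of B$_\infty$ algebras $\rC(\fri)\leftarrow\rC(\fg)\to\rC(\fa)$ which induce bijections on isomorphism classes of deformations.
\end{lemma}

\begin{proof}
Glue $\fa$ and $\fri$ to a category $\fg$ by setting $\fg(a,J)=(FJ)(a)$ and $\fg(J,a)=0$. Restriction to $\fri$ and to $\fa$ gives surjective B$_\infty$ morphisms. The cochains on strings which start in $\fa$ and end in $\fri$ form a subcomplex $\mathsf M[-1]$, where
\[
\mathsf M=\rC(\fri,\RHom_\fa(F,F))=\rC(\fa,\rR_\fri(F,F))
\]
is the double bar complex. The kernels of the two restrictions are the shifted cones of $\rC(\fa)\to\mathsf M$ and $\rC(\fri)\to\mathsf M$, so they are acyclic.

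Let $K$ be one of these kernels, and argue by induction along small extensions of the base. The obstruction to extending a deformation of the corresponding subcategory to $\fg$ lies in $\mathrm H^3(K)=0$. The obstruction to identifying two extensions lies in $\mathrm H^2(K)=0$. Finally, an isomorphism between deformations of the subcategory can be used to transport an extension, by letting it act as the identity on the remaining Hom spaces. This proves the last claim in every characteristic.
\end{proof}

\subsection{Reduction systems}

Let $Q$ be a finite quiver and $S$ a set of paths of length $\geq2$, none of which contains another. A path is \emph{irreducible} if it has no subpath in $S$. A \emph{reduction system} \cite{Bergman} is a set $R=\{(s,\varphi_s)\}_{s\in S}$, where $\varphi_s$ is a linear combination of irreducible paths parallel to $s$. It \emph{satisfies} $(\diamond)$ for an ideal $I$ if the elements $s-\varphi_s$ generate $I$, and if repeatedly replacing subpaths $s$ by $\varphi_s$ always terminates, with a result independent of all choices. We call $R$ \emph{quadratic} if every $s\in S$ has length $2$. There is no restriction on the lengths of the paths in $\varphi_s$.

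Put $S_0=Q_0$, $S_1=Q_1$ and $S_2=S$, and for $n\geq3$ let $S_n$ be the set of $(n-2)$-ambiguities of Chouhy and Solotar \cite{CS}. For quadratic $R$ these are the paths of length $n$ all of whose subpaths of length $2$ lie in $S$.

\begin{theorem}[{Barmeier--Wang \cite[\S7]{BW1}, see also \cite[\S2.2]{BW2}}]
\label{thm:BW}
Let $\operatorname{char}\Bbbk=0$, let $A=\Bbbk Q/I$ and let $R$ satisfy $(\diamond)$ for $I$. There is an explicit L$_\infty$ algebra $\fp(Q,R)$, quasi-isomorphic to $\rC(A)[1]$, whose degree $n$ part is the space $\Hom(\Bbbk S_{n+1},A)$ of $\Bbbk Q_0$-bimodule maps. An element $\widetilde\varphi$ of degree $1$ is Maurer--Cartan exactly when the product defined by the rules $s\mapsto\varphi_s+\widetilde\varphi_s$ is associative on the overlaps in $S_3$.
\end{theorem}

\subsection{Finite quadratic reduction systems}

In \cite{BW2} finiteness of $R$ comes from the Gröbner bases of Eisenbud, Peeva and Sturmfels \cite{EPS} for commutative algebras. For stacks the algebras at the vertices are noncommutative. We use instead bases of the kind introduced by D.~Rees \cite{Rees}.

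\begin{lemma}
\label{lem:rees}
Let $M_1,\dotsc,M_r$ be finitely generated modules over a polynomial ring $Z$ in $d$ variables. There are coordinates $y_1,\dotsc,y_d$ of $Z$, finite sets $\mathcal B_i\subset M_i$ and integers $0\leq d(b)\leq d$ for $b\in\mathcal B_i$ such that the elements
\[
b\,y_{l_1}\dotsb y_{l_n}\qquad(b\in\mathcal B_i,\ n\geq0,\ d(b)\geq l_1\geq\dotsb\geq l_n\geq1)
\]
form a $\Bbbk$-basis of $M_i$.
\end{lemma}

\begin{proof}
This is clear for $d=0$. For $d>0$ choose a maximal $Z$-linearly independent subset of each $M_i$, let $M_i'$ be its span, and put $d(b)=d$ for its elements. Some nonzero $f\in Z$ annihilates all $M_i/M_i'$. After a change of coordinates as in the proof of Noether normalization, and rescaling, $f$ is monic in $y_d$. Then the $M_i/M_i'$ are finitely generated over $\Bbbk[y_1,\dotsc,y_{d-1}]$. Apply induction to them and lift the resulting elements $b$ to $M_i$.
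\end{proof}

\begin{proposition}
\label{prop:quadratic}
Let $1=e_1+\dotsb+e_r$ be a decomposition into nonzero orthogonal idempotents in an algebra $A$. Suppose that each $Ae_j$ is a finitely generated right module over a finitely generated commutative subalgebra $Z_j\subset e_jAe_j$. Then $A\simeq\Bbbk Q/I$ for a finite quiver $Q$ on $r$ vertices, and there is a finite quadratic reduction system satisfying $(\diamond)$ for $I$.
\end{proposition}

\begin{proof}
By Noether normalization we may assume that each $Z_j$ is a polynomial ring. For each $j$ apply Lemma \ref{lem:rees} to the $Z_j$-modules $e_jAe_j/Z_j$ and $e_iAe_j$ for $i\neq j$, and lift the elements $b$ of the first module to $e_jAe_j$. Let $Q$ have a loop at $j$ for each coordinate $y_l$ of $Z_j$, and an arrow from $i$ to $j$ for each chosen $b\in e_iAe_j$. Let $S$ consist of the paths
\[
y_ly_m\quad(l<m),\qquad b\,y_l\quad(l>d(b)),\qquad a\,b\quad(a\text{ any arrow}).
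\]
The irreducible paths are the weakly decreasing words $y_{l_1}\dotsb y_{l_n}$ and the paths listed in Lemma \ref{lem:rees}. Their images form a basis of $A$. For $s\in S$ let $\varphi_s$ be the expansion of the image of $s$ in this basis.

We show that reductions terminate. Write a path as $w_0\,b_1w_1\dotsb b_nw_n$, where each $w_i$ is a word in the loops $y_l$. Let $d$ be the largest index $l$ occurring in $Q$. For $i\geq1$ and $l>d(b_i)$ let $\nu_{i,l}$ be the number of letters $y_l$ in $w_i$, and put $\nu_{i,l}=0$ otherwise. Let $\operatorname{inv}(w_i)$ count the pairs of letters of $w_i$ which occur in strictly increasing order, and set
\[
\omega_i=(\nu_{i,d},\dotsc,\nu_{i,1},\operatorname{length}(w_i),\operatorname{inv}(w_i)).
\]
Compare paths lexicographically by $(n,\omega_0,\dotsc,\omega_n)$. This order is well-founded. No reduction increases $n$, so consider a term produced by a reduction which has the same $n$.
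\begin{itemize}
\item Reducing $y_ly_m$ in $w_i$ lowers $\operatorname{inv}(w_i)$ and changes no other entry.
\item Reducing $b_iy_l$ replaces it by $b'v$, where $v$ only involves letters $y_m$ with $m\leq d(b')$. These letters are not counted by the new $\nu_{i,m}$. Before the reduction all letters $y_m$ of $w_i$ with $m\geq l$ were counted, since $l>d(b_i)$. Hence $\nu_{i,m}$ does not increase for $m>l$, and $\nu_{i,l}$ drops. The entries $\omega_0,\dotsc,\omega_{i-1}$ are unchanged.
\item Reducing $ab_i$ can preserve $n$ only if $a$ is the last letter of $w_{i-1}$. This letter is removed, so $\omega_{i-1}$ drops while the earlier entries are unchanged.
\end{itemize}
Thus every reduction replaces a path by a combination of smaller paths, and the process terminates. The result is determined by its image in $A$, so it is unique. An element of $I=\ker(\Bbbk Q\to A)$ therefore reduces to $0$, which shows that the $s-\varphi_s$ generate $I$.
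\end{proof}

\section{Deformations via étale posets}
\label{sec:main}

An algebraic stack is \emph{of finite presentation} over $\Bbbk$ if it is of finite type and its diagonal is quasi-compact and quasi-separated. In this section $\cX$ is such a stack, and its inertia $\cI_\cX\to\cX$ is finite.

\subsection{Charts}

We use the Keel--Mori theorem \cite{KM} in the form proved in \cite[\S6]{Rydh2}. There is a proper morphism $\cX\to X$ to a quasi-separated algebraic space of finite type, the coarse moduli space. Étale locally on $X$, the stack $\cX$ admits a finite locally free surjection from an affine scheme. If $\cX$ is an algebraic space, then $\cX=X$.

All étale morphisms below are of finite type. For $W\to X$ étale put
\[
\cX_W=\cX\times_XW\qquad\text{and}\qquad\cQ(W)=\Qcoh(\cX_W).
\]
An $X$-morphism $f\colon W'\to W$ gives an exact functor $f^*$. Its right adjoint $f_*$ preserves injectives and commutes with étale base change. If $f$ is finite, then $f_*$ is also left adjoint to $f^*$.

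A \emph{chart} is an affine scheme $V$, étale over $X$, such that $\cX_V$ admits a finite locally free surjection from an affine scheme. Some chart surjects onto $X$. An affine scheme which is étale over a chart is a chart. So is an affine étale $X$-scheme which has a finite étale cover by a chart.

\begin{lemma}
\label{lem:charts}
Let $u\colon V=\Spec Z\to X$ be a chart and $g\colon W\to V$ an étale morphism of schemes.
\begin{enumerate}
\item The category $\cQ(V)$ has a small projective generator $\cG$ such that $\Lambda=\End\cG$ is a finite $Z$-algebra. Moreover $\cQ(W)$ is equivalent to the category of quasi-coherent modules over $\Lambda_W=\Lambda\otimes_Z\cO_W$, compatibly with pullback.
\item The functor $g^*$ preserves injectives, and the injectives of $\cQ(W)$ are flasque as sheaves of $\Lambda_W$-modules.
\item If $u$ is surjective, then $u^*\colon\Qcoh(\cX)\to\cQ(V)$ preserves injectives.
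\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p\colon T\to\cX_V$ be finite locally free and surjective with $T$ affine, and put $\cG=(p_*\cO_T)^\vee$. The functor $\Hom(\cG,-)=\Gamma(T,p^*-)$ is exact and faithful and preserves direct sums. The morphism $T\to V$ is proper and affine, hence finite, so $\Lambda=\Gamma(T,p^*\cG)$ is finite over $Z$. This construction commutes with base change to the affine open subsets of $W$, and gluing gives the second claim.

(ii) A quasi-coherent sheaf on a Noetherian scheme is injective among quasi-coherent sheaves if and only if it is injective among all sheaves of modules, and this can be checked on an open cover \cite[II, \S7]{Hartshorne}. Let $E$ be an injective $Z$-module and $Z\to Z'$ étale. By Lazard's theorem $E'=E\otimes_ZZ'$ is a filtered colimit of injective $Z$-modules, so it is injective over $Z$. Every $Z'$-module $M$ is a direct summand of $M\otimes_ZZ'$. Hence $\Ext^1_{Z'}(M,E')$ is a summand of $\Ext^1_Z(M,E')=0$. It follows that $g^*\widetilde E$ is injective.

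The injectives of $\cQ(W)$ are the direct summands of the sheaves $\mathcal Hom_{\cO_W}(\Lambda_W,\mathcal E)$ with $\mathcal E$ quasi-coherent and injective, and likewise for $V$. These sheaves are flasque. Their formation commutes with $g^*$, because $\Lambda$ is finite over $Z$.

(iii) Every injective of $\Qcoh(\cX)$ embeds into, and is thus a summand of, $u_*J$ for an injective $J\in\cQ(V)$. The space $V\times_XV$ is separated and étale over $V$, so it is a scheme. By (ii) the object $u^*u_*J=\pr_{1*}\pr_2^*J$ is injective.
\end{proof}

\subsection{Étale posets}

The following notion takes the place of an affine cover closed under intersections.

\begin{definition}
\label{def:poset}
An \emph{étale poset} is a chart $u\colon P\to X$ together with an open and closed subscheme $N\subset P\times_XP$ such that
\begin{enumerate}
\item on each geometric fibre $P_x$, the relation $N_x=\{(p,q)\mid p\leq q\}$ is a partial order with a largest element;
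\item the projection $N\to P$, $(p,q)\mapsto q$, is finite.
\end{enumerate}
\end{definition}

For example, a finite affine cover $\mathfrak U$ of a scheme which is closed under intersections gives the étale poset $P=\coprod_{U\in\mathfrak U}U$, ordered by reverse inclusion. In general we use configuration spaces of étale covers, which are familiar from étale dévissage \cite{Rydh1}. They need not be affine, so we apply the construction twice.

\begin{proposition}
\label{prop:poset}
There exists an étale poset over $X$.
\end{proposition}

\begin{proof}
Let $Y\to X$ be a chart. This morphism is separated and étale, so the locus $Y^{(n)}$ of pairwise distinct points in the $n$-fold fibre power of $Y$ over $X$ is open and closed. It is separated and étale over $Y$, hence a quasi-affine scheme, and it is empty for large $n$. The symmetric group acts freely on it. Therefore
\[
\Conf(Y)=\coprod_{n\geq1}Y^{(n)}/\mathfrak S_n
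\]
is a separated scheme, étale and of finite type over $X$. Its geometric fibre at $x$ is the set of nonempty subsets of $Y_x$.

The inclusion relation in $\Conf(Y)\times_X\Conf(Y)$ is open and closed, and it is finite over the second factor. Indeed, after pulling back the second factor to $Y^{(n)}$, it becomes a disjoint union of $2^n-1$ sections of a separated étale morphism.

Now take a surjective chart $U\to X$. Let $V$ be the disjoint union of the members of a finite affine open cover of $\Conf(U)$. The surjection $\sigma\colon V\to\Conf(U)$ is an affine morphism, since $\Conf(U)$ is separated. The pullback of $\coprod U^{(n)}$ to $V$ is a finite étale cover of $V$ which is étale over $U$, so $V$ is a chart. Define $P\subset\Conf(V)$ by
\[
P_x=\{\Sigma\subset V_x\mid\text{among the subsets $\sigma(v)\subset U_x$ with $v\in\Sigma$, one contains all others}\}.
\]
This is an open and closed condition. Order $P$ by inclusion. Then Definition \ref{def:poset} (ii) holds. The set $V_x$ belongs to $P_x$, because $\sigma(v)=U_x$ for some $v\in V_x$. It is the largest element of $P_x$.

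It remains to see that $P$ is a chart. The scheme
\[
V'=\{(v',v)\in V\times_XV\mid\sigma(v')\subset\sigma(v)\}
\]
is affine: its projection to $v$ is a base change of $\sigma$ followed by a finite morphism. Let $P^{(n)}\subset V^{(n)}$ be the preimage of $P$. Decompose $P^{(n)}$ according to the first index $i$ for which $\sigma(v_i)$ contains all $\sigma(v_j)$. The pieces are open and closed, and each is an open and closed subscheme of the $(n-1)$-fold fibre power of $V'$ over $V$. So $P^{(n)}$ is affine and étale over $V$. Hence $P^{(n)}$ is a chart, and so is $P=\coprod P^{(n)}/\mathfrak S_n$.
\end{proof}

\subsection{The incidence algebra}

Fix an étale poset $u\colon P=\Spec Z\to X$, and let $\cG$ and $\Lambda$ be as in Lemma \ref{lem:charts}. We identify $\cQ(P)$ with $\Mod(\Lambda)$. Let $N_m$ be the scheme of chains $p_0\leq\dotsb\leq p_m$, so that $N_0=P$ and $N_1=N$. Write
\[
\alpha_m,\beta_m\colon N_m\to P\qquad\text{and}\qquad u_m\colon N_m\to X
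\]
for the first element, the last element and the structure morphism, and put $\alpha=\alpha_1$ and $\beta=\beta_1$. The morphism $\beta_m$ is finite étale, so $N_m$ is affine.

A \emph{representation} of $P$ is an object $M\in\cQ(P)$ with a morphism $\alpha^*M\to\beta^*M$ which is the identity on the diagonal and is transitive on $N_2$. In other words, the pullbacks $M_p=p^*M$ along étale local sections $p$ of $P$ come with compatible maps $M_p\to M_q$ for $p\leq q$. Representations form a cocomplete Abelian category $\Rep(P)$. The forgetful functor to $\cQ(P)$ is exact and faithful and preserves colimits. It has a left adjoint $\mathsf L$, where $\mathsf LM$ has the underlying object $\beta_*\alpha^*M$. Étale locally, the elements below a given $q$ form a constant finite set, and
\[
(\mathsf LM)_q=\bigoplus_{p\leq q}M_p
\]
with the inclusions of summands as structure maps. It follows that $\mathsf L\cG$ is a small projective generator of $\Rep(P)$.

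\begin{definition}
The \emph{incidence algebra} of $P$ is
\[
A=\End(\mathsf L\cG)=\Hom_{\cQ(N)}(\beta^*\cG,\alpha^*\cG).
\]
\end{definition}

If $\cX=X$ we may take $\cG=\cO_P$. Then $A=\cO(N)$ with the product
\[
(ab)(p,r)=\sum_{p\leq q\leq r}a(p,q)\,b(q,r).
\]
For the étale poset of a cover $\mathfrak U$ this is the diagram algebra as presented in \cite[\S3.1]{BW2}.

We have $\Rep(P)\simeq\Mod(A)$. The forgetful functor becomes restriction along $\Lambda\to A$, and $\mathsf L$ becomes $-\otimes_\Lambda A$. Put $L_m=A^{\otimes_\Lambda m}$. By base change and by passing to right adjoints we obtain
\begin{equation}
\label{eq:kernels}
-\otimes_\Lambda L_m\simeq\beta_{m*}\alpha_m^*\qquad\text{and}\qquad\Hom_\Lambda(A,-)\simeq\alpha_*\beta^*.
\end{equation}
These functors are exact, so $A$ and all $L_m$ are flat over $\Lambda$ on both sides. The ring $\cO(N_m)=\cO(N)^{\otimes_Zm}$ acts on $L_m$ by $\Lambda$-bimodule endomorphisms. This action extends the left and right actions of $Z$, through $\alpha_m$ and $\beta_m$ respectively. Since $A$ is finite over $\cO(N)$ and $\beta$ is finite,
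\begin{equation}
\label{eq:finite}
\text{$A$ is a finitely generated right $Z$-module.}
\end{equation}

\subsection{Comparison of Hochschild complexes}
\label{subsec:comparison}

For $M\in\Qcoh(\cX)$ the canonical isomorphism $\alpha^*u^*M\simeq\beta^*u^*M$ makes $u^*M$ a representation. This defines an exact functor
\[
F\colon\Qcoh(\cX)\longrightarrow\Mod(A).
\]
Let $\fri$ and $\fj$ be the categories of injectives of $\Qcoh(\cX)$ and $\Mod(\Lambda)$. We verify the two hypotheses of Lemma \ref{lem:keller}. The first uses the largest elements of the fibres of $P$.

\begin{proposition}
\label{prop:ff}
The functor $F$ induces isomorphisms $\Ext^n(M,M')\simeq\Ext^n_A(FM,FM')$ for all $n\geq0$.
\end{proposition}

\begin{proof}
By resolving $M'$ we may assume that $M'=J$ is injective. The bar resolution of $FM$ relative to $\Lambda$ has the terms $u^*M\otimes_\Lambda L_m\otimes_\Lambda A$. They are acyclic for $\Hom_A(-,FJ)$, since $A$ is flat over $\Lambda$ and $u^*J$ is injective by Lemma \ref{lem:charts}. By \eqref{eq:kernels}, the complex $\RHom_A(FM,FJ)$ is thus represented by the complex with terms
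\[
\Hom(\beta_{m*}\alpha_m^*u^*M,u^*J)=\Hom(u_m^*M,u_m^*J)=\Hom(M,u_{m*}u_m^*J).
\]
Its differential is the alternating sum of the pullbacks along the face maps of $N_\bullet$. Each $u_{m*}u_m^*J$ is injective by Lemma \ref{lem:charts}. So it suffices to prove that
\[
0\to J\to u_{0*}u_0^*J\to u_{1*}u_1^*J\to\dotsb
\]
is exact, and this can be checked after applying $u^*$.

Let $\mathcal J$ be the quasi-coherent étale sheaf on $P$ attached to the $\Lambda$-module $u^*J$. By base change, we have to consider the augmented complex of sections of $\mathcal J$ over the simplicial $P$-scheme $W_\bullet=P\times_XN_\bullet$. The geometric fibres of $W_\bullet\to P$ are nerves of posets with a largest element, so they are contractible. Hence $\mathbb Z[W_\bullet]\to\mathbb Z$ is a resolution of étale sheaves on $P$. For $n>0$ we have
\[
\Ext^n(\mathbb Z[W_m],\mathcal J)=\mathrm H^n_{\text{ét}}(W_m,\mathcal J)=\mathrm H^n_{\mathrm{Zar}}(W_m,\mathcal J)=0
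\]
by Lemma \ref{lem:charts} (ii). Applying $\Hom(-,\mathcal J)$ to the resolution gives the required exactness.
\end{proof}

The second hypothesis uses that $X$ is an algebraic space, so that $P\times_XP\to P\times_\Bbbk P$ is a monomorphism. This is the reason for working over the coarse moduli space.

\begin{proposition}
\label{prop:comparison}
The map $\rC(A)\to\rC(A,\rR_\fri(F,F))$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $\mathsf D$ be the cone of $A\to\rR_\fri(F,F)$. It is a bounded below complex of $A$-bimodules, and we must show that $\RHom_{A^{\mathrm e}}(A,\mathsf D)=0$. The bimodule $A$ has the relative bar resolution $A\otimes_\Lambda L_\bullet\otimes_\Lambda A$. By flatness it suffices to prove
\begin{equation}
\label{eq:vanishing}
\RHom_{\Lambda^{\mathrm e}}(L_m,\mathsf D)=0\qquad\text{for all $m\geq0$.}
\end{equation}

We first compute $\mathsf D$ as a complex of $\Lambda$-bimodules. Let $\iota\colon\fj\to\Mod(\Lambda)$ be the inclusion. For an open subscheme $W\subset P\times_XP$ consider the functor
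\[
K_W=(\pr_1|_W)_*(\pr_2|_W)^*\colon\fj\longrightarrow\Mod(\Lambda).
\]
Let $N'$ be the complement of $N$ in $P\times_XP$. Base change gives $u^*u_*=K_N\oplus K_{N'}$. By Lemma \ref{lem:charts} the functors $u^*$ and $u_*$ restrict to an adjunction between $\fri$ and $\fj$. So \eqref{eq:adjunction} gives a quasi-isomorphism of complexes of $\Lambda$-bimodules
\[
\rR_\fri(F,F)\longrightarrow\rR_\fj(K_N,\iota)\oplus\rR_\fj(K_{N'},\iota).
\]
It sends $a\in A$ to the natural transformation $x\mapsto\varepsilon(xa)$, where $\varepsilon\colon u^*u_*J\to J$ is the counit. Under \eqref{eq:kernels}, the map
\[
u^*u_*J\to\Hom_\Lambda(A,J),\qquad x\mapsto(a\mapsto\varepsilon(xa))
\]
is adjoint to $\alpha^*u^*u_*J\simeq\beta^*u^*u_*J\xrightarrow{\beta^*\varepsilon}\beta^*J$. By the definition of the base change morphism, it is the projection onto $K_NJ$. Thus $A$ maps into the first summand, by sending $a$ to evaluation at $a$. By \eqref{eq:yoneda} this is a quasi-isomorphism onto the first summand. We conclude that
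\[
\mathsf D\simeq\rR_\fj(K_{N'},\iota).
\]

The scheme $N'$ is separated and quasi-compact. By Lemma \ref{lem:charts} (ii), the object $\pr_2^*J$ is injective for $J\in\fj$, and hence flasque as a sheaf of modules over $\pr_1^*\Lambda$. The \v Cech complex of a finite affine cover of $N'$ is therefore a finite resolution of $K_{N'}$ by finite sums of functors $K_W$ with $W\subset N'$ affine. So it suffices to prove \eqref{eq:vanishing} with $\rR_\fj(K_W,\iota)$ in place of $\mathsf D$. Since $L_m$ is flat, adjunction gives
\begin{equation}
\label{eq:ext}
\mathrm H^n\RHom_{\Lambda^{\mathrm e}}(L_m,\rR_\fj(K_W,\iota))=\Ext^n(K_W\otimes_\Lambda L_m,\iota),
\end{equation}
where $\Ext$ is taken in the category of functors $\fj\to\Mod(\Lambda)$.

The ring $Z\otimes_\Bbbk Z$ maps to the centre of this functor category: the first factor acts through the centre of $\fj$ and the second through the centre of $\Lambda$. Its action on \eqref{eq:ext} can thus be computed in either argument. The ideal $\mathfrak d\subset Z\otimes_\Bbbk Z$ of the diagonal acts by zero on $\iota$. On $K_W\otimes_\Lambda L_m$ the action extends to the ring $\cO(W)\otimes_Z\cO(N_m)$ of functions on the affine scheme
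\[
Y=\{(q,p_0,\dotsc,p_m)\mid(p_0,q)\in W,\ p_0\leq\dotsb\leq p_m\},
\]
through the morphism $(q,p_m)\colon Y\to P\times_\Bbbk P$. This morphism misses the diagonal. Indeed, $q=p_m$ would give $(p_0,q)\in N$, whereas $W\subset N'$. Hence $\mathfrak d\,\cO(Y)=\cO(Y)$. The group \eqref{eq:ext} is an $\cO(Y)$-module annihilated by $\mathfrak d$, so it is zero.
\end{proof}

For schemes we also treat the category of all sheaves of modules. The argument follows \cite[\S7]{LV1}, where the result is proved for quasi-compact separated schemes.

\begin{proposition}
\label{prop:mod}
Let $X$ be a Noetherian $\Bbbk$-scheme. The Hochschild complexes of $\Mod(\cO_X)$ and $\Qcoh(X)$ are connected by quasi-isomorphisms of B$_\infty$ algebras which induce bijections on deformations.
\end{proposition}

\begin{proof}
Let $\fu$ be the linear category of affine open subsets of $X$, with $\fu(V,V')=\cO(V)$ if $V\subset V'$ and $0$ otherwise. Taking sections is a fully faithful functor $\Mod(\cO_X)\to\Mod(\fu)$. It has an exact left adjoint, so it preserves injectives. Let $\fri$ be the category of injectives of either $\Mod(\cO_X)$ or $\Qcoh(X)$. In both cases its objects are injective $\cO_X$-modules, so $\fri\to\Mod(\fu)$ satisfies Lemma \ref{lem:keller} (i).

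The Hochschild complex of $\fu$ only involves the components of a bimodule at pairs $V\subset V'$. Let $\fri_V$ be the corresponding category of injectives on $V$. Restriction to $V$ and pushforward from $V$ preserve injectives, so \eqref{eq:adjunction} and \eqref{eq:yoneda} give
\[
\rR_\fri(\Gamma(V',-),\Gamma(V,-))\simeq\rR_{\fri_V}(\Gamma(V,-),\Gamma(V,-))\simeq\mathbf R\Gamma(V,\cO_V)=\fu(V,V').
\]
Thus Lemma \ref{lem:keller} (ii) holds, and the lemma compares both categories with $\fu$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\cX$ be an algebraic stack of finite presentation over a field $\Bbbk$ with finite inertia. An étale poset over its coarse moduli space exists, and the incidence algebra $A$ of any étale poset has the following properties.
\begin{enumerate}
\item We have $A\simeq\Bbbk Q/I$ for a finite quiver $Q$, and some finite quadratic reduction system $R$ satisfies $(\diamond)$ for $I$.
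\item There is an exact functor $\Qcoh(\cX)\to\Mod(A)$ which is fully faithful and preserves all $\Ext$ groups.
\item The Hochschild complexes of $A$, $\Qcoh(\cX)$ and $\coh(\cX)$ are connected by quasi-isomorphisms of B$_\infty$ algebras which induce bijections on deformations. If $\cX$ is a scheme, the same holds for $\Mod(\cO_\cX)$.
\item If $\operatorname{char}\Bbbk=0$, then $\fp(Q,R)$ controls the deformations of the categories in \textup{(iii)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence is Proposition \ref{prop:poset}. Let $e_j\in Z$ be the idempotents of the connected components of $P$, and let $Z_j$ be the image of $Ze_j$ in $A$. By \eqref{eq:finite}, Proposition \ref{prop:quadratic} applies and gives (i). Part (ii) is Proposition \ref{prop:ff}. Propositions \ref{prop:ff} and \ref{prop:comparison} allow us to apply Lemma \ref{lem:keller} to $F$. Together with \S\ref{subsec:hochschild} and Proposition \ref{prop:mod} this gives (iii). Part (iv) follows by Theorem \ref{thm:BW}.
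\end{proof}

\begin{remark}
\label{rem:noetherian}
When $\cX=X$, the proofs of (ii) and (iii) only use that $X$ is a Noetherian algebraic space. Part (i) does need finite type. For a finitely presented algebra, $\HH^2$ is a subquotient of a finite direct sum of copies of the algebra, so its dimension is at most countable. On the other hand, the map $h\mapsto h\,\partial_x\cup\partial_y$ embeds the space $\Bbbk[[x,y]]$, of uncountable dimension, into $\HH^2(\Bbbk[[x,y]])$. To see this, antisymmetrize and evaluate at $(x,y)$.
\end{remark}

\section{A non-separated example}
\label{sec:example}

Let $\operatorname{char}\Bbbk=0$, and let $X$ be the quotient of $U=\Spec\Bbbk[x]$ by the étale equivalence relation which identifies $x$ with $-x$ for $x\neq0$. This algebraic space is not a scheme. Here
\[
\Conf(U)=\Spec\Bbbk[x]\sqcup\Spec\Bbbk[y^{\pm1}],\qquad y=x^2,
\]
is already affine and hence an étale poset. Its incidence algebra is
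\[
A=\begin{pmatrix}\Bbbk[x]&\Bbbk[x^{\pm1}]\\0&\Bbbk[y^{\pm1}]\end{pmatrix}.
\]
Let $Q$ have a loop $x$ at the vertex $1$, loops $y,z$ at the vertex $2$, and arrows $f,g$ from $1$ to $2$. The arrows $f$ and $g$ stand for the elements $1$ and $x$ of the off-diagonal entry. A quadratic reduction system for $A$ is
\[
R=\{(xf,g),\ (xg,fy),\ (yz,e_2),\ (zy,e_2)\},\qquad\text{with}\quad S_3=\{yzy,zyz\}.
\]
The description of the Hochschild complex of a triangular algebra in the proof of Lemma \ref{lem:keller} gives
\[
\HH^2(\Qcoh(X))\simeq\HH^2(A)\simeq\Bbbk[x^{\pm1}]\partial_x\big/\bigl(\Bbbk[x]\partial_x+\Bbbk[y^{\pm1}]\partial_y\bigr).
\]
This space has the basis $x^{-2j}\partial_x$ for $j\geq1$. The first $n$ directions are realized simultaneously by the rules
\[
xf\mapsto g+\sum_{j=1}^nt_jfz^j,\qquad xg\mapsto fy+\sum_{j=1}^nt_jgz^j.
\]
Neither rule occurs in an overlap in $S_3$, so the Maurer--Cartan equation holds to all orders in $t_1,\dotsc,t_n$.

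\section{Deformations and properness of the inertia}
\label{sec:sharp}

In this section $\Bbbk$ is algebraically closed of characteristic $0$, and $\cX$ is an arbitrary algebraic stack of finite presentation over $\Bbbk$. For $U\to\cX$ we write $\cI_U=\cI_\cX\times_\cX U$.

\subsection{Removing Abelian varieties from the stabilizers}

Abelian varieties act trivially on quasi-coherent sheaves, and we can divide them out.

\begin{lemma}
\label{lem:abelian}
Assume that $\cI_\cX\to\cX$ is separated and that all $\Bbbk$-points of $\cX$ have proper stabilizers. There is a morphism $\cX\to\cX'$ to a stack of finite presentation with separated quasi-finite inertia such that
\begin{enumerate}
\item the inertia of $\cX'$ is finite if and only if the inertia of $\cX$ is proper;
\item for every $\cY'\to\cX'$, pullback is an equivalence $\Qcoh(\cY')\simeq\Qcoh(\cY'\times_{\cX'}\cX)$.
\end{enumerate}
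\end{lemma}

\begin{proof}
We claim that the identity components of the stabilizers form an open and closed subgroup $\cI^0\subset\cI_\cX$ which is smooth and proper over $\cX$. It suffices to check this on a smooth neighbourhood of each $x\in\cX(\Bbbk)$. Let $G$ be the stabilizer of $x$, so that $G^0$ is an Abelian variety.

Slicing a smooth atlas transversally to the orbit gives a smooth morphism $(U,v)\to(\cX,x)$ with $U$ affine and $U\times_\cX\mathrm BG=\Spec\Bbbk$. The fibre at $v$ of the smooth morphism $\pr_1\colon U\times_\cX U\to U$ is then $G$. Let $U_n$ be the $n$th infinitesimal neighbourhood of $v$, and let $G_n$ be the component of $\pr_1^{-1}(U_n)$ containing the identity section. It is smooth and proper over $U_n$ with fibre $G^0$, so $\cO(G_n)=\cO(U_n)$. As $U$ is affine, $\pr_2|_{G_n}$ factors through $U_n$. Restricting to the identity section shows that $\pr_2=\pr_1$ on $G_n$, that is, $G_n\subset\cI_U$. By the local criterion for flatness, $\cI_U\to U$ is smooth along $G^0$.

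Put $\widehat U=\Spec\widehat\cO_{U,v}$. For a separated $\widehat U$-scheme of finite type, a proper open subset of the closed fibre lifts to an open and closed subscheme which is proper over $\widehat U$ \cite[5.5.1]{EGA}. Choose a finite surjection from a scheme $T$ to $\cI_{\widehat U}$ \cite[Thm.~16.6]{LMB}. Applying this result to the preimage of $G^0$ gives $T=T_1\sqcup T_2$ with $T_1$ proper. The images of $T_1$ and $T_2$ are closed. They are disjoint, because their intersection is proper and has empty closed fibre. So $\cI_{\widehat U}$ has a proper open and closed subspace with closed fibre $G^0$. This subspace is smooth by the previous paragraph. Hence its fibres are geometrically connected, and it contains the identity section. By Artin approximation \cite{Artin}, a subspace with these properties exists over an étale neighbourhood of $v$. This proves the claim.

Let $\cX\to\cX'$ be the rigidification along $\cI^0$ \cite[Thm.~A.1]{AOV}. It is a gerbe, locally of the form $\mathrm B_TH\to T$ for an Abelian scheme $h\colon H\to T$. The Isom spaces of $\cX'$ are locally the quotients of those of $\cX$ by $\cI^0$. Thus $\cX'$ is of finite presentation, and its inertia pulls back to $\cI_\cX/\cI^0$, which is separated and quasi-finite. Since $\cI_\cX\to\cI_\cX/\cI^0$ is proper and surjective, (i) follows.

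By descent it suffices to prove (ii) for $\mathrm B_TH\to T$. We have $h_*h^*M=M$ for all quasi-coherent $M$. An action of $H$ on $M$ is an automorphism of $h^*M$, so it is determined by its restriction to the identity section. It is therefore trivial.
\end{proof}

\subsection{Uncountably many first-order deformations}

Call an element of $\Ext^0(M,M)$ \emph{natural} if it is the value at $M$ of an endomorphism of the identity functor. Call an element of $\Ext^1(M,M)$ \emph{natural} if it is the value at $M$ of an exact sequence of functors $0\to\id\to E\to\id\to0$.

\begin{lemma}
\label{lem:natural}
Let $\cY_0$ be a stack of finite presentation and let $n\in\{0,1\}$. Suppose that for some $M\in\Qcoh(\cY_0)$ the natural elements of $\Ext^n(M,M)$ span a space of uncountable dimension. Then $\HH^2(\Qcoh(\cY_0\times\mathbb A^{2-n}))$ has uncountable dimension.
\end{lemma}

\begin{proof}
An object of $\cA=\Qcoh(\cY_0\times\mathbb A^{2-n})$ is an object of $\Qcoh(\cY_0)$ with $2-n$ commuting endomorphisms $x_i$. Regard $M$ as an object of $\cA$ with all $x_i=0$. Natural classes for $\Qcoh(\cY_0)$ induce natural classes for $\cA$. Each coordinate gives a further natural class $\partial_i$ of degree $1$. It comes from the functor $-\otimes\Bbbk[\epsilon]/(\epsilon^2)$, with $x_i$ acting as $x_i+\epsilon$. The Koszul resolution shows that
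\[
\Ext^\bullet_\cA(M,M)=\Ext^\bullet_{\cY_0}(M,M)\otimes\textstyle\bigwedge^\bullet(\partial_1,\dotsc,\partial_{2-n}).
\]
So multiplication by $\partial_1\dotsb\partial_{2-n}$ embeds $\Ext^n_{\cY_0}(M,M)$ into $\Ext^2_\cA(M,M)$.

Let $\iota\colon\fu\to\cA$ be the inclusion of a small full generating subcategory containing $M$. By \cite[Lem.~5.4.2]{LV1} (see also \cite[\S2.1]{BN}), the complex $\rC(\fu,\RHom_\cA(\iota,\iota))$ computes $\HH^\bullet(\cA)$. By the bar resolution, it also computes $\Ext^\bullet(\iota,\iota)$ in the category of functors $\fu\to\cA$. Evaluation at $M$ is exact, so it gives a linear map $\HH^2(\cA)\to\Ext^2_\cA(M,M)$. The image contains all Yoneda products of natural classes of total degree $2$, and hence has uncountable dimension.
\end{proof}

\begin{proposition}
\label{prop:uncountable}
If the inertia of $\cX$ is not proper, there is a representable separated morphism $\cY\to\cX$ of finite type such that $\HH^2(\Qcoh(\cY))$ has uncountable dimension.
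\end{proposition}

\begin{proof}
Let $C$ be a point or a smooth affine curve, let $\xi\colon C\to\cX$ be a morphism, and let $H\subset\Aut(\xi)$ be a closed subgroup which is flat over $C$. The induced morphism $\mathrm B_CH\to\cX$ is of finite type. It is representable and separated, because its diagonal pulls back to the closed immersion $H\subset\Aut(\xi)\subset C\times_\cX C$. So it suffices to find $\cY_0=\mathrm B_CH$ satisfying the hypothesis of Lemma \ref{lem:natural}.

We use the valuative criterion in the following form: for a separated morphism of finitely presented algebraic spaces over $\Bbbk$, failure of properness is detected on a pointed smooth connected curve $(C,c)$. We then shrink $C$ so that $C=\Spec D$ and $c$ is cut out by $t\in D$. Put $C^\circ=C\setminus\{c\}$ and let $\widehat D\simeq\Bbbk[[t]]$ be the completion at $c$.

\smallskip
\emph{Case 1: some $\Bbbk$-point has a stabilizer which is not proper.} By Chevalley's structure theorem this stabilizer has a closed subgroup $H$ isomorphic to $\mathbb G_a$ or $\mathbb G_m$. Since $H$ is commutative, composing the coaction with a linear form on $\cO(H)$ defines an endomorphism of the identity functor of $\Qcoh(\mathrm BH)$. The form is recovered from its action on $M=\cO(H)$ by applying the counit. The dual of $\cO(H)$ has uncountable dimension, so Lemma \ref{lem:natural} applies with $n=0$.

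\smallskip
\emph{Case 2: the inertia is not separated.} For a smooth affine atlas $U\to\cX$, the identity section $U\to\cI_U$ is a monomorphism but not a closed immersion, so it is not proper. We obtain $\xi\colon C\to\cX$ and a section $g\neq1$ of $\Aut(\xi)$ which is trivial over $C^\circ$. The generic fibre of $\Aut(\xi)$ is separated, so after shrinking $C$ we may assume that $\Aut(\xi)$ is separated over $C^\circ$.

Let $H$ be the schematic closure of the identity section over $C^\circ$. It is a flat closed subgroup which is trivial over $C^\circ$ and contains $g$. It is quasi-finite, hence étale by Cartier's theorem. So $H$ represents the skyscraper sheaf at $c$ with stalk a finite group $\Gamma\neq1$. Consequently $\Qcoh(\mathrm B_CH)$ is the category of $D[\Gamma]$-modules $M$ such that $\Gamma$ acts trivially on $M[t^{-1}]$.

Consider the central idempotent $e=1-|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma\neq0$. For every such $M$, each element of $eM$ is annihilated by a power of $t$. Hence $fe$ is an endomorphism of the identity functor for every $f\in\widehat D$. On $M=\Bbbk[\Gamma]\otimes(D[t^{-1}]/D)$ it is nonzero whenever $f\neq0$. So Lemma \ref{lem:natural} applies with $n=0$.

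\smallskip
\emph{Case 3: neither of the above holds.} Then Lemma \ref{lem:abelian} applies. It suffices to find the required stack over $\cX'$ and pull it back to $\cX$. So we may assume that the inertia is separated and quasi-finite but not proper. We obtain $\xi\colon C\to\cX$ and a section $g$ of $\Aut(\xi)$ over $C^\circ$ which does not extend to $C$.

Let $H$ be the schematic closure of the finite cyclic group generated by $g$ in the generic fibre. It is a commutative closed subgroup, separated and étale over $C$. Each of its components is birational to $C$, and is thus an open subset of $C$. After shrinking $C$, every component is $C$ or $C^\circ$, and the component of $g$ is $C^\circ$. Hence $H$ is affine and $D[t^{-1}]$ is a direct factor of $\cO(H)$. It follows that $\Ext^1_D(\cO(H),D)$ contains
\[
\Ext^1_D(D[t^{-1}],D)\simeq\widehat D/D,
\]
which has uncountable dimension.

Let $0\to D\to E\to\cO(H)\to0$ be an extension of $D$-modules. Since $\cO(H)$ is flat, every $M\in\Qcoh(\mathrm B_CH)$ gives an exact sequence
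\[
0\to M\to M\otimes_DE\to M\otimes_D\cO(H)\to0,
\]
where $H$ acts on the factor $M$ only. The coaction $M\to M\otimes_D\cO(H)$ is equivariant for this action, because $H$ is commutative. Pulling back along it gives a natural class in $\Ext^1(M,M)$. For $M=\cO(H)$, forgetting the action and pushing out along the counit $M\to D$ returns the extension $E$. Thus the span of the natural classes surjects onto $\Ext^1_D(\cO(H),D)$, and Lemma \ref{lem:natural} applies with $n=1$.
\end{proof}

\begin{example}
\label{ex:counter}
Let $H\subset\mathbb A^1\times\{\pm1\}$ be the open subgroup obtained by removing the point $(0,-1)$. Then $\cY=\mathrm B_{\mathbb A^1}H\times\mathbb A^1$ is a smooth Deligne--Mumford surface with affine diagonal. By Case 3, $\HH^2(\Qcoh(\cY))$ has uncountable dimension. So ``finite inertia'' cannot be weakened to ``finite stabilizers'' in Theorem \ref{thm:main}.
\end{example}

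\subsection{The criterion}

\begin{theorem}
\label{thm:sharp}
Let $\cX$ be an algebraic stack of finite presentation over an algebraically closed field of characteristic $0$. The following are equivalent.
\begin{enumerate}
\item The inertia $\cI_\cX\to\cX$ is proper.
\item For every separated morphism $\cY\to\cX$ of finite type, there are a finite quiver $Q$ and a finite reduction system $R$ satisfying $(\diamond)$ such that $\fp(Q,R)$ controls the deformations of $\Qcoh(\cY)$ and $\coh(\cY)$.
\item For every representable separated morphism $\cY\to\cX$ of finite type, the dimension of $\HH^2(\Qcoh(\cY))$ is at most countable.
\end{enumerate}
When these conditions hold, $R$ can be chosen to be quadratic.
\end{theorem}

\begin{proof}
Assume (i) and let $\cY\to\cX$ be separated and of finite type. The morphism $\cI_\cY\to\cI_\cX\times_\cX\cY$ is a base change of the diagonal of $\cY\to\cX$, so it is proper. Hence $\cY$ has proper inertia. By Lemma \ref{lem:abelian} we have $\Qcoh(\cY)\simeq\Qcoh(\cY')$ for a stack $\cY'$ of finite presentation with finite inertia. Theorem \ref{thm:main} now gives (ii) with $R$ quadratic.

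If (ii) holds, then $\HH^2(\Qcoh(\cY))$ is a subquotient of $\Hom(\Bbbk S,\Bbbk Q/I)$ with $S$ finite, which gives (iii). Finally, (iii) implies (i) by Proposition \ref{prop:uncountable}.
\end{proof}

\begin{remark}
The quantifier over $\cY$ is necessary, since a single stack can have a finite description by accident. The inertia of $[\mathbb A^1/\mathbb G_m]$ is not proper. Its quasi-coherent sheaves are the representations of the poset $\mathbb Z$, whose nerve is contractible, so its Hochschild complex is that of the algebra $\Bbbk$. The failure appears on the closed substack $\mathrm B\mathbb G_m$.
\end{remark}

\end{document}
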